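\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{The symmetric point of tricolor percolation is extended}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In tricolor percolation the cells of the truncated octahedron tessellation of $\R^3$ receive three colors independently, and the edges at which all three colors meet form disjoint curves. Sheffield and Yadin proved that some probability vector $p$ lies in the {\em extended phase}, where these curves cross annuli at every scale with probability bounded below. Their proof identifies no such $p$, and they asked whether $(1/3,1/3,1/3)$ is one.

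We prove that it is. We also show that an arbitrary $p$ is extended if and only if the curve through a given edge has infinite expected length. In that case the length is at least $n$ with probability at least $1/(48(n+2))$, for every $n$. The criterion holds for $d$ colors in $\R^d$ for all $d$, and we prove that the uniform vector is extended whenever $d$ is a prime power. The existence of infinite curves remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the model}

If the hexagons of the planar honeycomb are given two colors by fair coin tosses, then long interfaces appear at every scale. The reason is a combination of topology and symmetry: one of the colors must cross a rhombus, and neither color is preferred. This paper shows that topology and symmetry also force long curves for three colors in three dimensions.

Let
$$\LL = 2\Z^3 \cup \bigl(2\Z^3+(1,1,1)\bigr)$$
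be the body centered cubic lattice. Its Voronoi cells are truncated octahedra, and we identify each cell with its center. Three cells meet along each edge of the tessellation and four at each vertex. Under the measure $\PP_p$ the cells are colored independently with three colors, according to a probability vector $p=(p_1,p_2,p_3)$. An edge is {\em tricolor} if its three cells have different colors. A vertex lies on either zero or two tricolor edges, so each connected component of the set of tricolor edges is a finite loop or a doubly infinite path. We call these components {\em tricolor paths}.

There is a similar model for every $d\ge2$, in which $\R^d$ is tiled by permutohedra and $d$ colors are used. We again write $\LL$ for the lattice of centers. We need the following standard facts (see \cite{CS} and the appendix of \cite{SY}).
\begin{itemize}
\item Each cell has $(d+1)!$ vertices.
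\item The dual complex $\K$ is a triangulation of $\R^d$ with vertex set $\LL$. Its $d$-simplices correspond to the vertices of the tessellation, and its $(d-1)$-simplices to the edges. Thus $d+1$ cells meet at a vertex, and each of the $d+1$ edges there is incident to all but one of them.
\item The symmetries of the tessellation act transitively on its edges.\footnote{Realize $\LL$, up to scale, as the projection of $\Z^{d+1}$ orthogonal to $(1,\dots,1)$, and let $y_k$ be the projection of the sum of the first $k$ basis vectors. Translations and coordinate permutations carry the simplex $y_0,\dots,y_d$ to every $d$-simplex of $\K$. A cyclic shift of the coordinates, followed by translation by $y_1$, permutes its facets cyclically.}
\end{itemize}
The {\em $d$-color edges}, whose $d$ cells all have different colors, again form disjoint loops and doubly infinite paths. Fix an edge and let $\ell$ be the number of edges of the $d$-color path containing it, with $\ell=0$ if there is no such path. The law of $\ell$ does not depend on the edge. We write $p_*=(1/d,\dots,1/d)$.

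All distances and diameters are taken in the supremum norm. We scale the tessellation so that every cell lies within distance $1$ of its center, as is the case for the three-dimensional lattice above. Put $C_r(x)=x+[-r,r]^d$ and $C_r=C_r(0)$.

\begin{dfn}\label{def:phases}
For $x\in\LL$ let $E_n(x)$ be the event that some $d$-color path meets both $C_n(x)$ and the complement of $C_{3n}(x)$, and let $E_n=E_n(0)$. We say that $p$ is {\em compact} if $\PP_p(E_n)$ decays exponentially in $n$, and {\em extended} if $\inf_{n\ge2}\PP_p(E_n)>0$.
\end{dfn}

These are the phases of Sheffield and Yadin \cite{SY}, with the crossing event written in the form used in their proofs. Stopping a path when it first leaves $C_{3n}(x)$ shows that
\begin{equation}\label{eq:local}
E_n(x)\text{ depends only on the colors of }\LL\cap C_{3n+1}(x).
\end{equation}

The three-dimensional model comes from physics, where it describes vortex lines and cosmic strings. Simulations indicate that $p_*$ is extended and has infinite paths \cite{BDS,NC}. Sheffield and Yadin proved that every $p$ is compact or extended, that $\ell$ has an exponential tail in the compact phase, and that the extended phase is closed and non-empty \cite[Theorems 1.2--1.4]{SY}. They obtain non-emptiness by letting $p$ vary slowly over the whole probability simplex, so the location of the extended phase is left undetermined. Later rigorous work concerns the topology of the curves and of their higher dimensional relatives, for example knotting and Euler characteristics \cite{EH}. To our knowledge, no particular $p$ has previously been shown to be extended in any dimension $d\ge3$.

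\subsection{New results}

Our first theorem answers the first question in the abstract of \cite{SY}.

\begin{thm}\label{thm:center}
Let $d=3$. The vector $p_*=(1/3,1/3,1/3)$ is extended. More precisely, for every $n\ge1$,
$$\PP_{p_*}(E_n)\ \ge\ \frac13\Bigl(\frac{n}{3n+2}\Bigr)^3\ \ge\ \frac1{375}.$$
\end{thm}

By a union bound over the edges meeting the boundary of a cube, the definition of the extended phase gives $\PP_p(\ell\ge n)\ge cn^{-2}$ in three dimensions. This does not decide whether $\ell$ has finite mean. Sheffield and Yadin proposed finiteness of the mean as another possible definition of the compact phase, and conjectured that the definitions agree away from a critical curve. We show that these two definitions agree everywhere.

\begin{thm}\label{thm:sharp}
Let $d\ge2$. For every probability vector $p$ the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The vector $p$ is extended.
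\item For every $n\ge1$ we have $\displaystyle \PP_p(\ell\ge n)\ge\frac{1}{2\,(d+1)!\,(n+d-1)}$.
\item $\EE_p[\ell]=\infty$.
\end{enumerate}
If these conditions fail, then $p$ is compact.
\end{thm}

Each inequality in (b) is a polynomial inequality in $p$, so the theorem also shows that the extended phase is closed in every dimension. Combining the two theorems gives the following.

\begin{cor}\label{cor:tails}
Let $d=3$ and $p=p_*$. Then
$$\PP_{p_*}(\ell\ge n)\ge\frac1{48(n+2)}\quad\text{for all }n\ge1,\qquad\text{and}\qquad\EE_{p_*}[\ell]=\infty .$$
Moreover, for infinitely many integers $r$, a given edge lies on a tricolor path of diameter at least $r$ with probability at least $r^{-3/2}/\log r$.
\end{cor}

The proof of Theorem \ref{thm:center} uses a rotation of order three of the lattice. A second argument uses only the symmetry between the colors. It does not give the constant of Theorem \ref{thm:center}, but it works in infinitely many dimensions.

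\begin{thm}\label{thm:highd}
If $d$ is a power of a prime, then $p_*=(1/d,\dots,1/d)$ is extended in the $d$-dimensional model. In particular, it satisfies {\upshape(b)} and {\upshape(c)} of Theorem \ref{thm:sharp}.
\end{thm}

\subsection{Open problems}

The statement one would most like to have is stronger than Corollary \ref{cor:tails}, and we have not been able to prove or disprove it.

\begin{ques}[\cite{SY}]
Is $\PP_{p_*}(\ell=\infty)>0$ when $d=3$?
\end{ques}

Theorems \ref{thm:sharp} and \ref{thm:highd} apply also to $d=2$. There $p_*$ is critical site percolation on the triangular lattice, and all interfaces are finite. A positive answer therefore needs an ingredient that fails in the plane. We also do not know whether $\PP_{p_*}(E_n)\to1$ when $d=3$, or whether $p_*$ is an interior point of the extended phase.

\begin{ques}
Is $p_*$ extended when $d$ is not a prime power, for instance when $d=6$?
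\end{ques}

For such $d$ the Borsuk--Ulam type statement behind Theorem \ref{thm:highd} is false, by a theorem of \"Ozaydin \cite{Oz}.

\subsection{Vortex lines and related ideas}\label{subsec:vortex}

We recall the flow associated with a coloring in \cite{SY}. Let $d=3$ and regard a coloring as a map $\sigma:\LL\to\Z/3$. For adjacent cells $x,y$ let $\alpha(x,y)$ be the representative of $\sigma(y)-\sigma(x)$ in $\{-1,0,1\}$. This is an integer $1$-cochain on $\K$. Its coboundary
$$\delta\alpha(x,y,z)=\alpha(x,y)+\alpha(y,z)+\alpha(z,x)$$
equals $\pm3$ on a triangle with three different colors and $0$ on every other triangle. Hence $J=\frac13\delta\alpha$ is an integer $2$-cocycle, supported exactly on the triangles dual to tricolor edges.

To prove Theorem \ref{thm:center} we place the model on a closed flat three-manifold, with a twist in the colors that prevents $J$ from being a sum of contractible loops. The plan of forcing a long path in a quotient that is locally the original model is that of Kozma and Sidoravicius \cite{KS}, who used parity on an odd cylinder for the planar mirror model. Lifting three colors to an integer height function is a standard device, used for example in \cite{HSW} to rule out very local proper $3$-colorings. The idea that a symmetry of the law can prevent localization is familiar in physics \cite{FHEA}.

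Theorem \ref{thm:sharp} adapts Hammersley's exploration argument \cite{Ha} (see also \cite{DT}) to a model without monotonicity. The proof of Theorem \ref{thm:highd} uses the parameter space of Alon's necklace splitting theorem \cite{Al} and the Euler class computation from the prime power case of the topological Tverberg theorem \cite{Oz,Vo}. It combines these with a covering dimension argument of the kind used to find large connected components in fibers of maps; see \cite{AKV} and Gromov's estimate recalled in \cite[Theorem 2.1]{BB}.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:center}}

In this subsection $d=3$. Let $\rho(x_1,x_2,x_3)=(x_2,x_3,x_1)$, let
$$H=\{h\in\Z^3: h_1+h_2+h_3=0\},$$
and fix a positive even integer $m$. For $h\in H$ and $k\in\Z$ define
$$g_{h,k}(x)=\rho^kx+mh+km(1,1,1).$$
These maps are distinct isometries preserving $\LL$. They satisfy $g_{h,k}\,g_{h',k'}=g_{h+\rho^kh',\,k+k'}$, so they form a group $\Gamma$. We record three of its properties.

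First, every $g\in\Gamma$ other than the identity satisfies
\begin{equation}\label{eq:move}
\|gx-x\|_\infty\ge m\qquad\text{for all }x\in\R^3,
\end{equation}
and all orbits of $g$ are unbounded. Indeed, $g_{h,k}$ adds $3km$ to the sum of the coordinates, and $g_{h,0}$ is translation by $mh$.

Second, $\Gamma$ has $3m^3/4$ orbits in $\LL$. The elements with $3\mid k$ form a subgroup of index $3$, which is a lattice of translations of covolume $9m^3$. The count follows because $\LL$ has covolume $4$ and $\Gamma$ acts freely.

Third, the formula
$$\chi(g_{h,k})=h_1-h_2 \pmod 3$$
defines a homomorphism $\chi:\Gamma\to\Z/3$. This holds because replacing $h$ by $\rho h$ gives $h_2-h_3=h_1+2h_2\equiv h_1-h_2$.

Call a coloring $\sigma:\LL\to\Z/3$ {\em twisted} if
$$\sigma(gx)=\sigma(x)+\chi(g)\qquad\text{for all }g\in\Gamma,\ x\in\LL .$$

\begin{prop}\label{prop:twisted}
Every twisted coloring has an infinite tricolor path.
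\end{prop}

\begin{proof}
The cochains $\alpha$ and $J$ of Section \ref{subsec:vortex} depend only on differences of colors, so they are $\Gamma$-invariant. In particular $\Gamma$ permutes the tricolor paths. Suppose that all of these are finite loops.

For a loop $\gamma$, let $J_\gamma$ agree with $J$ on the triangles dual to the edges of $\gamma$ and vanish elsewhere. The tricolor faces of any one tetrahedron belong to the same loop, so $\delta J_\gamma=0$. The compactly supported cohomology $H^2_c(\R^3;\Z)$ is zero. Hence there is a finitely supported integer $1$-cochain $S_\gamma$ with $\delta S_\gamma=J_\gamma$. (In the tessellation, $S_\gamma$ is an integer combination of faces with boundary $\gamma$.)

No element of $\Gamma$ other than the identity preserves a bounded non-empty set, so $\Gamma$ acts freely on the loops. There are finitely many orbits of loops, because there are finitely many orbits of edges. Choose $S_\gamma$ for one loop in each orbit, and transport it to the other loops by $\Gamma$. The sum $S=\sum_\gamma S_\gamma$ is then locally finite and $\Gamma$-invariant, and $\delta S=J$.

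It follows that $\alpha-3S$ is a $\Gamma$-invariant integer cocycle. As $\R^3$ is simply connected, there is $u:\LL\to\Z$ with
$$u(y)-u(x)=\alpha(x,y)-3S(x,y)\qquad\text{for adjacent }x,y .$$
By invariance, $w(g)=u(gx)-u(x)$ does not depend on $x$, and so $w:\Gamma\to\Z$ is a homomorphism. Also $u-\sigma$ is constant modulo $3$, which gives
\begin{equation}\label{eq:lift}
w(g)\equiv\chi(g)\pmod3\qquad\text{for all }g\in\Gamma.
\end{equation}

Take $h=(1,0,-1)$. The translations $g_{h,0}$, $g_{\rho h,0}$ and $g_{\rho^2h,0}$ are conjugate to each other by powers of $g_{0,1}$. Their product is the identity, since $h+\rho h+\rho^2h=0$. Thus $3w(g_{h,0})=0$, and so $w(g_{h,0})=0$. But $\chi(g_{h,0})=1$, contradicting \eqref{eq:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
Take $m=6n+4$, and let $X\subset\LL$ contain one point from each $\Gamma$-orbit. Color $X$ independently and uniformly. Since $\Gamma$ acts freely, this extends uniquely to a random twisted coloring.

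By \eqref{eq:move}, the lattice points of a cube $C_{3n+1}(x)$ lie in different orbits. Their colors are therefore independent and uniform. By \eqref{eq:local}, each event $E_n(x)$ has probability exactly $\PP_{p_*}(E_n)$ for the twisted coloring. Moreover, for a twisted coloring $E_n(x)$ holds if and only if $E_n(gx)$ holds, because $g\in\Gamma$ preserves the tricolor edges and maps $C_r(x)$ to $C_r(gx)$.

By Proposition \ref{prop:twisted} there is always a point $z$ on an infinite tricolor path. The event $E_n(x)$ holds for every $x\in\LL\cap C_n(z)$. There are at least $2n^3$ such points $x$, and they lie in different orbits. So at least $2n^3$ of the events $E_n(x)$, $x\in X$, occur. Taking expectations,
$$\tfrac34(6n+4)^3\,\PP_{p_*}(E_n)\ge2n^3,$$
which is the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp} and Corollary \ref{cor:tails}}

Fix $d\ge2$ and $p$. The distance between two edges will mean the distance between their midpoints. It is at most $2$ for edges that share a cell, and in particular for edges that share an endpoint.

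An {\em arc} is a finite sequence of distinct edges in which consecutive edges share an endpoint. It is {\em open} if all its edges are $d$-color edges. For an edge $e$ and $r\ge0$, let $A(e,r)$ be the event that some open arc starts with $e$ and ends with an edge at distance at least $r$ from $e$. Set
$$\theta(r)=\max_e\PP_p(A(e,r)),\qquad \kappa_n=(d+1)!\,(n+d-1).$$

Different portions of a path may use the same cells, so they are not independent. We therefore cut a path at the last time it touches a cell used by its first $n$ edges.

\begin{lem}\label{lem:lastexit}
For all $n\ge1$ and $r\ge0$,
$$\theta(r+2n+2)\le 2\kappa_n\,\PP_p(\ell\ge n)\,\theta(r).$$
\end{lem}

\begin{proof}
Fix $e$. For an arc $\beta$ of $n$ edges starting with $e$, let $U(\beta)$ be the set of cells incident to its edges. Consecutive edges have $d-1$ cells in common, so $|U(\beta)|\le n+d-1$. Let $F(\beta)$ be the set of edges that have an endpoint at a vertex of a cell in $U(\beta)$ but are incident to no cell in $U(\beta)$. At each vertex of a cell exactly one edge is not incident to that cell. Hence $|F(\beta)|\le\kappa_n$.

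Suppose that $(e_1,\dots,e_k)$ is an open arc with $e_1=e$ and $\dist(e,e_k)\ge r+2n+2$. Then $k>n$, and we let $\beta=(e_1,\dots,e_n)$. Every edge incident to a cell of $U(\beta)$ is within distance $2n$ of $e$, so $e_k$ is not such an edge. Let $j<k$ be the last index for which $e_j$ is incident to a cell of $U(\beta)$, and put $f=e_{j+1}$. Then $f\in F(\beta)$ and $\dist(e,f)\le2n+2$. The arc $(e_{j+1},\dots,e_k)$ shows that the following event occurs:
\begin{quote}
$A_\beta(f)$: some open arc starts with $f$, ends at distance at least $r$ from $f$, and has no edge incident to a cell of $U(\beta)$.
\end{quote}

For fixed $\beta$ and $f$, the event $A_\beta(f)$ is contained in $A(f,r)$ and depends only on the colors outside $U(\beta)$. The event that $\beta$ is open depends only on the colors in $U(\beta)$. Summing over all arcs $\beta$ of $n$ edges starting with $e$, we get
\begin{align*}
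\PP_p(A(e,r+2n+2))&\le\sum_\beta\sum_{f\in F(\beta)}\PP_p(\beta\text{ is open})\,\PP_p(A_\beta(f))\\
&\le\kappa_n\,\theta(r)\sum_\beta\PP_p(\beta\text{ is open}).
\end{align*}
At most two of the arcs $\beta$ are open, one in each direction, and none is open unless the path through $e$ has at least $n$ edges. So the last sum is at most $2\PP_p(\ell\ge n)$.
\end{proof}

\begin{lem}\label{lem:equiv}
Each of the conditions {\upshape(a)}, {\upshape(b)}, {\upshape(c)} of Theorem \ref{thm:sharp} fails if and only if $\theta(r)$ decays exponentially in $r$. In that case $p$ is compact.
\end{lem}

\begin{proof}
Suppose first that $\theta$ decays exponentially. A union bound over the edges meeting $C_n$ gives $\PP_p(E_n)\le Cn^d\,\theta(2n-2)$, with $C=C(d)$. So $p$ is compact and (a) fails. Also $\EE_p[\ell]\le\sum_f\theta(\dist(e,f))<\infty$, where $e$ is fixed and $f$ runs over all edges. So (c) fails. Since (b) implies (c) by summation over $n$, (b) fails as well.

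Conversely, if (b) fails, then $2\kappa_n\PP_p(\ell\ge n)<1$ for some $n$. Iterating Lemma \ref{lem:lastexit} shows that $\theta$ decays exponentially. If (c) fails, then (b) fails and the same conclusion follows.

Finally, suppose that (a) fails. Here we follow the block argument of \cite{SY}. By \cite[Proposition 2.1]{SY}, for every $d$ and $D$ there is $\varepsilon>0$ with the following property. If each site of $\Z^d$ is occupied with probability at most $\varepsilon$, independently of the collection of sites at distance more than $D$ from it, then the size of the occupied cluster of a given site has an exponential tail.

Take $D=8$ and choose $n\ge2$ with $\PP_p(E_n)\le\varepsilon$. For $z\in\Z^d$ pick $x_z\in\LL$ within distance $1$ of $nz$, and call $z$ occupied if $E_n(x_z)$ holds. By \eqref{eq:local} this depends only on the colors in $C_{4n}(nz)$, which gives the required independence. Note that $C_{n/2}(nz)\subset C_n(x_z)$.

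If $r>6n$, an open arc realizing $A(e,r)$ is not contained in any cube $C_{3n}(x_z)$. Hence $z$ is occupied whenever the arc meets the closed cube $C_{n/2}(nz)$. These sites $z$ form a connected set of size at least $r/n$, which contains a site determined by $e$. Therefore $\theta$ decays exponentially.
\end{proof}

Theorem \ref{thm:sharp} is contained in Lemma \ref{lem:equiv}.

\begin{proof}[Proof of Corollary \ref{cor:tails}]
The first two assertions follow from Theorems \ref{thm:center} and \ref{thm:sharp}. For the last, stop an arc at its first edge at distance at least $r$ from $e$. This shows that $A(e,r)$ depends only on the cells centered within distance $r+3$ of the midpoint of $e$.

Let $\dist(e,f)>18$ and $r=\lfloor\dist(e,f)/3\rfloor$. If $e$ and $f$ lie on the same tricolor path, then the independent events $A(e,r)$ and $A(f,r)$ both occur. Summing over $f$ gives
$$\infty=\EE_{p_*}[\ell]\le C+C\sum_{r\ge2}r^2\,\theta(r)^2 .$$
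As $\sum_{r\ge2}1/(r\log^2r)<\infty$, we have $\theta(r)\ge r^{-3/2}/\log r$ for infinitely many $r$. In three dimensions the symmetries of the tessellation preserve the supremum norm, so $\PP_{p_*}(A(e,r))=\theta(r)$ for every edge $e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:highd}}\label{subsec:highd}

Let $d=q^k$ with $q$ prime, and identify the set of colors with the group $G=(\Z/q)^k$. Let
$$V=\Bigl\{v\in\R^G:\sum_{a\in G}v(a)=0\Bigr\},$$
with $G$ acting by translation of the coordinates. To the color $a$ we attach the vector $v_a=\mathbf 1_{\{a\}}-\frac1d\mathbf 1_G\in V$, so that $g\cdot v_a=v_{a+g}$.

Let $M$ be the join of $d$ copies of the finite set $G$. A point of $M$ is written $t=(t_1g_1,\dots,t_dg_d)$, where $t_i\ge0$, $\sum t_i=1$, $g_i\in G$, and $g_i$ is disregarded when $t_i=0$. This is a $(d-2)$-connected complex of dimension $d-1$. The group $G$ acts freely on it by adding the same element to every $g_i$. Write $B=M/G$, and let $\bar t\in B$ denote the image of $t$. The following form of the Borsuk--Ulam theorem is proved in the appendix.

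\begin{lem}\label{lem:BU}
Let $\Phi:M\times C_R\to V$ and $\psi:B\times C_R\to\R^d$ be continuous. Suppose that
$$\Phi(gt,x)=g\cdot\Phi(t,x)\qquad\text{and}\qquad\|\psi(\bar t,x)-x\|_\infty<R$$
for all $g,t,x$. Then there is $(t,x)$ with $\Phi(t,x)=0$ and $\psi(\bar t,x)=0$.
\end{lem}

The {\em core} of a $d$-color path is the polygonal curve through the barycenters of the $(d-1)$-simplices dual to its successive edges. Different paths have disjoint cores. Each of these barycenters is within distance $1$ of the midpoint of the corresponding edge.

Given $R$, let $x_1,\dots,x_N$ be a fixed list of the vertices of those $d$-simplices of $\K$ that meet $C_R$. Call $\tau:\LL\to G$ a {\em step shift} if it vanishes outside the list and $\tau(x_j)\ne\tau(x_{j+1})$ for at most $d-1$ values of $j$.

\begin{prop}\label{prop:necklace}
Let $R>8d+2$. For every coloring $\sigma:\LL\to G$ there is a step shift $\tau$ such that $\sigma+\tau$ has a $d$-color path whose core meets $C_R$ and has diameter greater than $R/(2d)$.
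\end{prop}

\begin{proof}
Suppose not. We construct maps $\Phi$ and $\psi$ that contradict Lemma \ref{lem:BU}.

\smallskip
{\em The map $\Phi$.} For $t\in M$, cut $[0,N)$ into consecutive half-open intervals of lengths $Nt_1,\dots,Nt_d$, and let $\tau_t:[0,N)\to G$ equal $g_i$ on the $i$th interval. Put
$$\Phi(t,x_j)=\int_{j-1}^{j}v_{\sigma(x_j)+\tau_t(s)}\,ds ,$$
and extend $\Phi(t,\cdot)$ affinely over each $d$-simplex meeting $C_R$. The map $\Phi$ is continuous and equivariant. Its zero set
$$Z_{\bar t}=\{x\in C_R:\Phi(t,x)=0\}$$
depends only on $\bar t$.

\smallskip
{\em Each zero set breaks into small pieces.} Fix $t$. Let $\sigma_t(x_j)=\sigma(x_j)+\tau_t(j-1)$, and let $\sigma_t=\sigma$ outside the list. Then $\sigma_t-\sigma$ is a step shift. Call $x_j$ {\em split} if $\tau_t$ is not constant on $[j-1,j)$. At most $d-1$ vertices are split, and at every other vertex $\Phi(t,x_j)=v_{\sigma_t(x_j)}$.

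Consider a $d$-simplex with no split vertex. The function $\Phi(t,\cdot)$ vanishes at a point of this simplex exactly when the vertices of each color carry total barycentric weight $1/d$ (compare the linear colorings of \cite{EH}). If a color is missing there is no such point. Otherwise these points form the segment between the barycenters of the two facets that carry all $d$ colors, and this segment is part of a core of $\sigma_t$.

Thus $Z_{\bar t}$ is contained in the union $W$ of the cores of $\sigma_t$ that meet $C_R$ and the closed stars in $\K$ of the split vertices. There are finitely many such cores. They are disjoint and, by our assumption, have diameter at most $R/(2d)$. Each star has diameter at most $4$. A shortest chain of cores and stars joining two points of a component of $W$ has at most $d-1$ stars and no two consecutive cores, so it has at most $d$ cores. Hence $W$ has finitely many components, each compact and of diameter at most $R/2+4d$.

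Enlarging these components slightly, we cover $Z_{\bar t}$ by finitely many non-empty open subsets of $\R^d$ that have disjoint closures and diameter at most
$$R':=R/2+4d+1<R .$$
By compactness of $C_R$, the same open sets cover $Z_{\bar s}$ for all $\bar s$ in a neighborhood of $\bar t$.

\smallskip
{\em The map $\psi$.} The space $B$ is a compact polyhedron of dimension $d-1$. The neighborhoods just found therefore have a finite open refinement $(O_\lambda)$ in which no point belongs to more than $d$ sets. Let $(\varphi_\lambda)$ be a subordinate partition of unity. For each $\lambda$ we have a finite family $(U_{\lambda,i})_i$ of non-empty open sets, with disjoint closures and diameter at most $R'$, that covers $Z_{\bar t}$ for all $\bar t\in O_\lambda$.

Choose points $z_{\lambda,i}\in U_{\lambda,i}$ in general position, so that any $d$ or fewer of them are linearly independent. For each $\lambda$, apply the Tietze extension theorem to each coordinate of the function equal to $z_{\lambda,i}-x$ on $\overline{U}_{\lambda,i}$. This gives a continuous $\psi_\lambda:\R^d\to\R^d$ with
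$$\psi_\lambda=z_{\lambda,i}\text{ on }U_{\lambda,i},\qquad\|\psi_\lambda(x)-x\|_\infty\le R'\text{ for all }x .$$
Set $\psi(\bar t,x)=\sum_\lambda\varphi_\lambda(\bar t)\psi_\lambda(x)$. Then $\|\psi(\bar t,x)-x\|_\infty<R$. If $\Phi(t,x)=0$, then $\psi(\bar t,x)$ is a convex combination of at most $d$ of the points $z_{\lambda,i}$, and so it is not zero. This contradicts Lemma \ref{lem:BU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:highd}]
Let $\sigma$ have law $\PP_{p_*}$ and let $R>8d+2$. The path given by Proposition \ref{prop:necklace} contains an edge $e$ dual to a facet of a $d$-simplex meeting $C_R$. There are $O(R^d)$ such edges. The midpoints of the edges of the path form a set of diameter greater than $R/(2d)-2$. So $A(e,R/(4d)-1)$ occurs for the coloring $\sigma+\tau$.

There are at most $(dN)^d$ step shifts, and $N=O(R^d)$. For each fixed step shift $\tau$, the coloring $\sigma+\tau$ again has law $\PP_{p_*}$. A union bound over $\tau$ and $e$ gives
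$$1\le C R^{d^2+d}\;\theta\Bigl(\frac R{4d}-1\Bigr),$$
with $C=C(d)$. Thus $\theta$ does not decay exponentially, and Lemma \ref{lem:equiv} shows that $p_*$ satisfies (a), (b) and (c).
\end{proof}

\appendix

\section{A Borsuk--Ulam theorem with a spatial parameter}

We keep the notation of Section \ref{subsec:highd}. All cohomology here has coefficients in $\F_q$.

\begin{proof}[Proof of Lemma \ref{lem:BU}]
The vector bundle $M\times_GV\to B$ has rank $d-1$. It is $\F_q$-orientable, since either $q=2$ or $G$ has odd order. Let $\mathfrak e\in H^{d-1}(B)$ be its Euler class. We first recall why $\mathfrak e\ne0$.

The ring $H^*(BG)$ contains a polynomial ring $\F_q[\xi_1,\dots,\xi_k]$, whose generators have degree $1$ if $q=2$ and degree $2$ otherwise. The representation $V$ has no non-zero invariant vector. It is therefore a sum of non-trivial characters, which are real if $q=2$ and complex otherwise. The Euler class of each is a non-zero linear form in the $\xi_i$, so their product is non-zero in $H^{d-1}(BG)$. Since $M$ is $(d-2)$-connected, a model of $BG$ is obtained from $B$ by attaching cells of dimension at least $d$. Hence $H^{d-1}(BG)\to H^{d-1}(B)$ is injective, and $\mathfrak e\ne0$.

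Put $Y=B\times C_R$ and $Y_0=B\times\partial C_R$. Consider the open subsets
$$Y_1=\{\Phi\ne0\},\qquad Y_2=\{\psi\ne0\}$$
of $Y$. The map $\Phi$ is a section of the pullback of the bundle to $Y$, and it has no zero on $Y_1$. So $\mathfrak e\times1\in H^{d-1}(Y)$ vanishes on $Y_1$, and it is the image of a class $c_1\in H^{d-1}(Y,Y_1)$.

Let $c_2\in H^d(Y,Y_2)$ be the pullback under $\psi$ of a generator of $H^d(\R^d,\R^d\setminus\{0\})$. Since $\|\psi(\bar t,x)-x\|_\infty<R$, the straight-line homotopy from $\psi$ to the projection $(\bar t,x)\mapsto x$ has no zero on $Y_0$. Therefore $Y_0\subset Y_2$, and the image of $c_2$ in $H^d(Y,Y_0)$ is $1\times\omega$, where $\omega$ generates $H^d(C_R,\partial C_R)$.

The cup product $c_1\smile c_2$ lies in $H^{2d-1}(Y,Y_1\cup Y_2)$. Its image in $H^{2d-1}(Y,Y_0)$ is $\mathfrak e\times\omega$, which is non-zero by the K\"unneth formula. Hence $Y_1\cup Y_2\ne Y$, which means that $\Phi$ and $\psi$ have a common zero.
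\end{proof}

\end{document}
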